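\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{say}[teo]{}
\newtheorem{remark}[teo]{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Mg}{\mathsf{M}_g}
\newcommand{\Ag}{\mathsf{A}_g}
\newcommand{\liu}{\mathfrak{u}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Res}{\operatorname{Res}}
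\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\tx}{\tilde\xi}
\newcommand{\tT}{\tilde T}

\begin{document}

\title{Hodge loci and Hurwitz loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g\geq 7$. We prove that a subvariety of $\Mg$ of dimension at least $g+2$, along which the Jacobian has Picard number at least two, lies in a locus of covers of curves of positive genus. The bound is sharp for every such $g$. The same conclusion holds for all proper Hodge loci of dimension at least $g+2$, with one possible exception of unitary type. It also holds, again with a sharp bound, for the subvarieties swept out by non-isotrivial fibrations with a flat summand in the Fujita decomposition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the Hodge loci of large dimension in $\Mg$.

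\medskip

Let $j:\Mg\to\Ag$ be the period map. A subvariety of $\Ag$ is \emph{full} if no proper totally geodesic subvariety contains it. Frediani, Ghigi and Pirola \cite{FGP} showed that for $g\geq3$ the image of a divisor of $\Mg$ is full, so that proper Hodge loci have codimension at least 2. For the loci defined by endomorphisms of the Jacobian, Ciliberto, van der Geer and Teixidor \cite{CGT} had proved that the dimension is at most $2g-2$, see also \cite{CG1} and \cite[4.13]{MO}.

The value $2g-2$ is attained by covers of elliptic curves. More generally, call \emph{Hurwitz locus} a component of the closure of the set of curves with a map of degree $d\geq2$ onto a curve of genus $h\geq1$. Its dimension is $2g-2-(2d-3)(h-1)$. On the other hand, curves on abelian surfaces have $g+1$ moduli and are in general not covers. So the best one can hope for is that every proper Hodge locus of dimension at least $g+2$ lies in a Hurwitz locus. Our first result proves this for Noether--Lefschetz loci, which include all loci of non-simple Jacobians and of Jacobians with real multiplication.

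\begin{teo}[See Theorem \ref{NL}]\label{main1}
Let $g\geq7$ and let $Z\subset\Mg$ be an irreducible subvariety whose Jacobians have Picard number at least $2$. If $\dim Z\geq g+2$, then $Z$ is contained in a Hurwitz locus.
\end{teo}

The bound is sharp for every $g\geq 7$. For $g$ even it is sharp even among simple Jacobians. The theorem is deduced from the following one.

\begin{teo}[See Theorem \ref{mono}]\label{main2}
Let $g\geq7$ and let $Z\subset\Mg$ be an irreducible subvariety of dimension at least $g+2$, contained in no Hurwitz locus. Then one of the following holds.
\begin{enumerate}
\item[(a)] The monodromy of $Z$ is Zariski dense in $\Sp_{2g}$, and $j(Z)$ is full.
\item[(b)] The connected monodromy group is $\SU(a,b)$ with $a+b=g$ and $a\geq b$, the very general Jacobian has an imaginary quadratic field as endomorphism algebra, and
\[
\dim Z\leq\min(3b,\,g+a-2)\leq \tfrac32(g-1).
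\]
\end{enumerate}
\end{teo}

We expect that (b) never occurs, but we have not been able to prove it, see Remark \ref{unitary}. In any case, for $g\geq7$ the theorem on divisors in \cite{FGP} extends to all subvarieties of codimension at most $g-2$.

\medskip

The other result of \cite{FGP} on curves says that a non-isotrivial fibration with a non-zero flat summand in the Fujita decomposition maps into a proper Hodge locus. The authors ask about the structure of these loci. For them there is no exception.

\begin{teo}[See Theorem \ref{fuj}]\label{main3}
Let $g\geq7$ and let $Z\subset\Mg$ be an irreducible subvariety whose very general point is a fibre of a non-isotrivial fibration with non-zero flat summand. If $\dim Z\geq g+2$, then $Z$ is contained in a Hurwitz locus. This fails in dimension $g+1$.
\end{teo}

The proofs use the adjoint forms of Collino and Pirola \cite{CP,PZ} and the Ax--Schanuel theorem \cite{BT,BCFN}. The idea of computing ranks of period maps with the latter comes from \cite{ACZ,Gao}, and from \cite{GZ} for the Ceresa cycle. These tools are recalled in Section \ref{sec:prel}. In Section \ref{sec:red} we reduce Theorem \ref{main2} to the case of a product of two symplectic groups.

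That case is excluded in Section \ref{sec:two}. The vectors tangent to $Z$ that preserve the periods of a form $\al$ act by commuting operators on the zero scheme of $\al$, as in Dubrovin's Frobenius structures \cite{Dub}. When $\dim Z\geq g+2$, a Koszul argument in the spirit of \cite{Gr} shows that these operators can be deformed to first order by rescaling one component of the adjoint forms. We then show that the resulting deformation of the curve acts on periods by constants, and we find that no constants fit. Section \ref{sec:hodge} contains the proofs of the three theorems, and Section \ref{sec:ex} the examples of dimension $g+1$.

\section{Preliminaries and notation}\label{sec:prel}

\begin{say}
Let $Z\subset\Mg$ be irreducible of dimension $n$. We freely replace $Z$ by a smooth variety \'etale over a dense open subset. So we have a family $\CC\to Z$ with a section $o$, and the algebraic monodromy group $G$ is connected. \emph{General} will mean very general. Let $C$ be a general fibre, let $T\subset H^1(C,T_C)$ be the tangent space to $Z$, and set
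\[
H:=H^0(C,K_C)\subset\HH:=H^1(C,\C).
\]
A vector $\xi\in T$ gives a symmetric form $\xi(x,y)$ on $H$. We write $\xi x\in H^*$ for $\xi(x,\cdot)$, and we set $T_x:=\{\xi:\xi x=0\}$ and $T_{\al,x}:=T_\al\cap T_x$.
\end{say}

\begin{say}\label{satake}
By Deligne \cite{Del,Del2}, $G$ is semisimple without compact $\QQ$-factors, and $\HH$ is a direct sum of complex subvariations that are irreducible $G$-modules. We fix such a decomposition and call its terms the \emph{summands}. For a subvariation $V$ set
\[
T_V:=\{\xi\in T:\xi V^{1,0}=0\},\qquad r(V):=n-\dim T_V.
\]
Then $T_V=T_{\bar V}$, and $T_\HH=0$ by the Torelli theorem. If $V$ is real with orthogonal complement $W$, then $\xi(V^{1,0},W^{1,0})=0$ for all $\xi\in T$.

By Satake \cite{Sat}, at most one non-compact simple factor of $G_\R$ acts non-trivially on a given summand, and $T$ acts through the tangent space to the symmetric space of that factor. The representation of the factor is a multiple of one of the following, or of its dual: the standard representation of $\Sp_{2k}$, $\SU(k,l)$ or $\SO^*(2k)$, an exterior power of that of $\SU(1,k)$, or a (half) spin representation of $\SO(2,k)$ with $k\geq5$. The symmetric spaces have dimension $k(k+1)/2$, $kl$, $k(k-1)/2$, $k$ and $k$ respectively.
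\end{say}

\begin{say}\label{adj}
Locally on $Z$ fix a Lagrangian subspace of $H_1(C,\R)$, compatible with $V\oplus W$ when such a real splitting is given. We trivialise the Hodge bundle by the periods over it. For $y\in H$ let
\[
\Theta(y):=d\int_o^p y,
\]
a closed multivalued holomorphic 1-form on $\CC$. Let $\tT$ be the tangent space to $\CC$ at $p\in C$. We write $\tx\in\tT$ for a lift of $\xi$, and $\tT_y$, $\tT_{\al,x}$ for the preimages of $T_y$, $T_{\al,x}$. The space $T_y$ consists of the directions in which all periods of $y$ are stationary. The restriction of $\Theta(y)$ to $\tT_y$ is single valued and algebraic, since it is computed by the Gauss--Manin connection of $H^1(C,\{o,p\})$. The \emph{leaf} of a form, or of a pair of forms, is the germ in $Z$ along which the periods are constant. Set
\[
w(\xi;\al,x):=\Theta(\al)(\tx)\,x-\Theta(x)(\tx)\,\al .
\]
This is a multivalued holomorphic form on $C$, independent of the lifts. For $\xi\in T_{\al,x}$ it lies in $H$, and it is the \emph{adjoint form} of \cite{CP}.
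\end{say}

\begin{say}\label{R}
Let $\al\neq0$ have divisor $E$, and set $R:=H^0(K_C|_E)$. The form $\langle s,s'\rangle:=\sum_{p\in E}\Res_p ss'/\al$ is non-degenerate on $R$, and $H_\al:=H/\C\al$ is a maximal isotropic subspace. For $\xi\in T_\al$ the function $\Theta(\al)(\tx)$ gives a well defined element $c_\xi\in H^0(\OO_E)$. Its coboundary for $0\to T_C\xrightarrow{\al}\OO_C\to\OO_E\to0$ is $\pm\xi$. So, after fixing a constant,
\[
\xi(x,y)=\langle c_\xi x,y\rangle,\qquad c_\xi x=w(\xi;\al,x)|_E .
\]
In particular $\xi x=0$ if and only if $c_\xi x\in H_\al$.
\end{say}

\begin{say}\label{mixed}
Alternating iterated integrals of length two based at $o$ form an admissible variation of mixed Hodge structure \cite{Hain}
\[
0\to\HH\to\EE\to\Lambda^2_0\HH\to0,
\]
where the index $0$ denotes the primitive part. Its connected monodromy group is an extension of $G$ by a $G$-submodule $\liu\subset\Hom(\Lambda^2_0\HH,\HH)$. By \cite{Joh,Mor} we have $\liu\subset\Lambda^3\HH$, acting by contraction. For $\al,x\in H$ the integral $I(\al,x):=\frac12\int(\al x-x\al)$ is the lift of $\al\wedge x$ to $F^2\EE$. Integrating by parts, as in \cite{Har}, we get
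\begin{equation}\label{dI}
\nabla_\xi I(\al,x)=w(\xi;\al,x)\qquad\text{for }\xi\in T_{\al,x}.
\end{equation}

Suppose that $\xi$ is tangent to a smooth subvariety with connected monodromy group $N$, and let $\liu_N$ be the unipotent radical of $N$. If $N$ acts trivially on $V$, then $\xi\in T_V$ by the theorem of the fixed part. Moreover
\begin{equation}\label{inu}
w(\xi;\al,x)\in\liu_N(\al\wedge x)\qquad\text{for }\xi\in T_{\al,x}.
\end{equation}
Indeed, by \cite{And}, $\Lie N$ is a mixed Hodge substructure of $\End\EE$ and the Hodge filtration moves in an $N$-orbit. So $\xi$ acts through an element of $\Lie N$ with components of type $(-1,1)$ and $(-1,0)$. Since $I$ has type $(2,0)$ and $w$ has type $(1,0)$, only the second component contributes, and it lies in $\liu_N$. The same argument applies to $H^1(C,\{p,q\})$ and the integrals $\int_p^qx$.
\end{say}

\begin{teo}[Ax--Schanuel, \cite{BT}]\label{BT}
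Consider an admissible integral variation of graded polarizable mixed Hodge structure on a smooth irreducible variety $Y$, with connected monodromy group $N$. Let $P$ be an algebraic subvariety of its period torsor, and let $U$ be a component of the intersection of $P$ with a horizontal leaf. If $U$ has Zariski dense image in $Y$, then $\dim U\leq\dim P-\dim N$.
\end{teo}

We use this as follows. Let the monodromy group of a variation on $Y$ act on a variety $X$, and let $s$ be an algebraic section of the associated flat bundle. Locally $s$ is a map $Y\to X$, and its fibres foliate an open subset of $Y$. The \emph{group of $s$} is the connected monodromy group $N$ of the Zariski closure of a general fibre.

\begin{lemma}\label{AS}
The group $N$ is normal in the connected monodromy group of $Y$. At a general point the image of $ds$ contains $\Lie N\cdot s$.
\end{lemma}

\begin{proof}
The closures $Y'$ of the general fibres are the fibres of a rational map \cite{Bon}, so $N$ is normal. Let $s_0$ be the value of $s$ on a fibre that is dense in $Y'$. In the period torsor of $Y'$ let $P$ be the set of frames carrying $s$ to $s_0$. The fibre lifts horizontally to $P$. Hence $P$ dominates $Y'$, it has codimension $\dim Ns_0$, and $s$ maps an open subset of $Y'$ to $Ns_0$. By Theorem \ref{BT} the rank of $s|_{Y'}$ is at least $\dim Ns_0$.
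\end{proof}

Our varieties $Y$ will dominate $Z$. So the image of $N$ in $G$ is a product of simple factors, $\liu_N$ is a $G$-submodule of $\liu$, and $N$ acts trivially on $\liu/\liu_N$.

\begin{lemma}\label{depth}
Let $S\times L\to L'^*$, $(\xi,x)\mapsto\xi x$, be bilinear and set $S_x:=\{\xi:\xi x=0\}$. Assume $Sx=L'^*$ for $x$ outside a closed cone $\Delta$ of codimension $d$. Regard $\xi x$ as an $L'^*$-valued $1$-form on $S$, and let $i\in\{1,2\}$.
\begin{enumerate}
\item[(a)] Let $d\geq i+1$. An $i$-form on $S$ that vanishes on the general $S_x$ is zero. A linear map $\theta:L\to\Lambda^iS^*$ with $\theta(x)|_{S_x}=0$ for general $x$ equals $\psi\wedge\xi x$ for some $\psi\in\Lambda^{i-1}S^*\otimes L'$. If $\psi\in\Lambda^iS^*\otimes L'$ and $\psi\wedge\xi x=0$ for all $x$, then $\psi=0$.
\item[(b)] Let $\Delta=\{0\}$, or let $i=1$ and $d\geq3$. A section of the bundle $\Lambda^iS_x^*$ on $L-\Delta$, homogeneous of degree $\geq0$, lifts to a polynomial map $L\to\Lambda^iS^*$.
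\end{enumerate}
\end{lemma}

\begin{proof}
On $\PP(L-\Delta)$ we have exact sequences
\begin{gather*}
0\to L'(-1)\to S^*\otimes\OO\to S_x^*\to0,\\
0\to \operatorname{Sym}^2L'(-2)\to S^*\otimes L'(-1)\to\Lambda^2S^*\otimes\OO\to\Lambda^2S_x^*\to0 .
\end{gather*}
Regular functions on $L-\Delta$ are polynomials if $d\geq2$, and $H^1(L-\Delta,\OO)=0$ if $d\geq3$. Together with the cohomology of projective space this gives (b) and the first two claims in (a). For the third, evaluate $\psi\wedge\xi x$ on $i$ vectors of $S_x$ and one arbitrary vector. Since $Sx=L'^*$, we find that $\psi$ vanishes on $S_x$.
\end{proof}

\begin{say}\label{hopf}
We will also use Hopf's lemma: non-zero finite dimensional spaces $P,Q$ of rational functions on $C$ satisfy $\dim PQ\geq\dim P+\dim Q-1$. If equality holds and both have dimension at least 2, then they have bases in geometric progression with the same ratio \cite{BSZ}.
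\end{say}

\section{Adjoint forms and monodromy}\label{sec:red}

In this section and in the next one we assume that $g\geq7$, that $n\geq g+2$, and that $C$ has no map of degree $\geq2$ onto a curve of positive genus. The first lemma is the tubular Castelnuovo--de Franchis argument of \cite{GST}.

\begin{lemma}\label{inj}
Let $(\al,x)$ be a general $(1,0)$-vector of a subvariation of $\HH\oplus\HH$. If $\al$ and $x$ are independent, then $w:T_{\al,x}\to H/\langle\al,x\rangle$ is injective.
\end{lemma}

\begin{proof}
Otherwise there is a disc in a general leaf, with coordinate $t$, along which $w\in\langle\al,x\rangle$. Adding forms $f_i(t)dt$ to $\Theta(\al)$ and $\Theta(x)$, we get closed forms $\eta_1,\eta_2$ on the surface over the disc with $\eta_1\wedge\eta_2=0$. Then $\eta_2=f\eta_1$ and $\eta_1=h\,df$, with $f,h$ meromorphic and $dh\wedge df=0$. So $(f,h)$ maps all fibres onto one curve. Its normalisation has positive genus, as $\al$ is pulled back from it. The degree is at least 2, as the fibres vary in moduli. This is a contradiction.
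\end{proof}

\begin{say}\label{M}
Let $V$ be a subvariation and $A:=V^{1,0}$, with $a:=\dim A\geq2$. The divisor of a general $\al\in A$ is the base divisor of $A$ plus a reduced divisor $M$. The functions $c_\xi+t$, with $\xi\in T_\al$ and $t\in\C$, restrict to a subspace $\hat T\subset\C^M$. It has dimension $\dim T_\al+1$. Indeed, if $c_\xi+t$ vanishes on $M$, then $(c_\xi+t)x=0$ for all $x\in A$, and Lemma \ref{inj} gives $\xi=0$.

Suppose that $A$ is not birational. Then it factors through a map $f:C\to\PP^1$ of degree $m\geq2$ onto the normalisation of the image, and $M=D_1+\dots+D_e$ is a sum of general fibres, with $e\geq a-1$. By Abel's theorem the sum of $\int_o^p\al$ over a fibre of $f$ does not depend on the fibre, modulo periods. Differentiating along $\xi\in T_\al$ we get that
\begin{equation}\label{abel}
\textstyle\sum_{p\in D_i}c_\xi(p)\ \text{ is independent of } i.
\end{equation}
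\end{say}

\begin{lemma}\label{bir}
If $V\neq\HH$ is real and $a\geq2$, then $A$ is birational.
\end{lemma}

\begin{proof}
Suppose not, and let $B$ be the $(1,0)$-part of $V^\perp$. Let $\rho\leq m-1$ be the rank of $B$ on a general fibre of $f$. Set $h_i:=h^0(iD_1)$ and $l:=e-a+2\geq1$. The function $h_i$ is convex and $e+1\leq h_e\leq g$. On $i$ general fibres $H$ has rank $mi+1-h_i$. Hence $\rho\geq m-h_1$, and on $l$ fibres of $M$ the space $B$ has rank at least $(m-1)l+1-h_l$.

By the general position theorem \cite[Ch.~III]{ACGH}, $A$ separates the first $a-2$ fibres of $M$, and some $x\in A$ vanishes on exactly these. So the vectors $(\Res_px\beta/\al)_{p\in M}$, for $x\in A$ and $\beta\in B$, span a space of dimension at least $\rho(a-2)+(m-1)l+1-h_l$. They are orthogonal to $\hat T$. They have sum zero on each fibre, since $\beta$ has zero trace. Together with \eqref{abel} this gives
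\begin{equation}\label{star}
n-a\leq\dim T_\al\leq(m-1-\rho)(a-2)+h_l-1 .
\end{equation}
If $h_{l+1}-h_l\geq h_1$, then $g\geq h_l+(a-2)h_1$, and \eqref{star} gives $n\leq g+1$. So $h_i=1+ik$ for $i\leq l+1$, where $k:=h_1-1$, and $n\leq a+ke$.

Let $k\geq2$. By \ref{hopf} the system $|D_1|$ maps $C$ with degree $m/k$ onto a rational normal curve. If $m/k\geq3$, then $ke\leq(2g-2)/3$ and $a\leq e+1\leq(g+2)/3$, so $n\leq g$. If $m/k=2$, then $Z$ lies in the hyperelliptic locus. As $T$ annihilates $AB$, Hopf's lemma gives $n\leq(2g-1)-(g-1)=g$.

So $k=1$. If $\rho=m-1$, then \eqref{star} gives $n\leq e+2\leq g+1$. Thus $\rho=m-2$, and $A$ and $B$ are independent on a general fibre. Then $A$ contains every form that is proportional to $\al$ on the fibres, so $e=a-1$ and $n\leq2a-1$. Hence $a\geq(g+3)/2$. Since $m(a-1)\leq2g-2$ and $\rho\geq1$, we get $m=3$, $\rho=1$ and $\dim B\geq2$. So $B$ is not birational either. The same argument gives $\dim B\geq(g+3)/2$, which is absurd.
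\end{proof}

\begin{lemma}\label{blow}
Assume that $A$ is birational, and that either $V\neq\HH$ is real or $\xi(A,A)=0$ for all $\xi\in T$. Let a subspace $L\subset H_\al$ and an irreducible variety $Y\subset\hat T\times A/\C\al$ be given, depending rationally on $\al$. Assume that a general $(c,x)\in Y$ has $c\neq0$, $x\neq0$ and $cx\in L$. Then $\dim Y\leq\dim L+1$.
\end{lemma}

\begin{proof}
The monodromy of $M$ is the full symmetric group \cite[Ch.~III]{ACGH}. So, in a subspace of $\C^M$ depending rationally on $\al$, the number of zeros of a non-zero vector is smaller than the dimension of the subspace. Thus $x\neq0$ has at most $a-2$ zeros on $M$. The space $\hat T$ is orthogonal to $A\beta$, for $\beta$ general in $(V^\perp)^{1,0}$ or in $A$ respectively. So it has codimension at least $a-1$, and each $c\neq0$ has at least $a$ non-zero coordinates. By monodromy again, for general $(c,x)\in Y$ the product $y=cx$ has no zero on $M$.

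If $\dim Y\geq\dim L+2$, the classes $[x]$ in the fibre over $y$ sweep out at least a curve. Its closure contains a point $[x_0]$ with a zero on $M$. The limit of $[y/x]$ is a point of $\PP(\hat T)$ supported on the zeros of $x_0$, a contradiction.
\end{proof}

\begin{cor}\label{cor}
Let $a\geq2$.
\begin{enumerate}
\item[(a)] If $V$ is real, then $r(V)\geq a+2$.
\item[(b)] Let $V\neq\HH$ be real, or let $\xi(A,A)=0$ for all $\xi$. If $w(T_{\al,x};\al,x)\subset A$ for general $\al,x\in A$, then $T_{\al,x}=0$.
\end{enumerate}
\end{cor}

\begin{proof}
For $V=\HH$, (a) is our assumption. Otherwise apply Lemma \ref{blow} to the pairs $(c_\xi+t,x)$ with $\xi\in T_V$, and to $L=H_\al$. We get $\dim T_V\leq g-a$.

For (b) with $A$ birational, apply it to the pairs with $\xi\in T_{\al,x}$ and to $L=A/\C\al$. If $A$ is not birational, $c_\xi=w/x$ is constant on each $D_i$. By \eqref{abel} it is constant on $M$, so $\xi=0$.
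\end{proof}

\begin{prop}\label{class}
Each summand is the standard representation, or its dual, of a simple factor of $G_\R$ of type $\Sp_{2k}$ with $k\geq3$, $\SU(k,l)$ with $(k-1)(l-1)\geq3$, or $\SO^*(2k)$ with $k\geq6$.
\end{prop}

\begin{proof}
The sum $V$ of the summands of dimension at most 2 is rational, and $r(V)\leq\dim V^{1,0}$. By Corollary \ref{cor} we get $\dim V^{1,0}\leq1$. Since $C$ covers no elliptic curve, $V=0$. Hence Corollary \ref{cor} applies to $V+\bar V$ for any summand $V$. It gives $r(V)\geq\frac12\dim V+2$, and $r(V)\geq\dim V+2$ if $V$ is not symplectic.

Suppose that several simple factors act on $V$. Then $V$ is a tensor product, with a factor of dimension $d$ such that $d^2\leq\dim V$. For some Galois conjugate $V'$ of $V$ the corresponding group is non-compact. Then $r(V')\leq d^2/4$, a contradiction. So only one factor acts, and it remains to compare the inequalities with the list in \ref{satake}.
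\end{proof}

\begin{say}\label{pairs}
Let $V_1,V_2,V'$ be summands, not necessarily distinct. We consider two kinds of pairs $(\al,x)\in V_1^{1,0}\times V_2^{1,0}$. The first kind is a general pair; if $V_1\cong V_2$ we then require $\dim V_1^{1,0}\geq3$. In the second kind $V_1\neq V_2$, and $x$ is the image of a general $\al$ under a fixed isomorphism $V_1\cong V_2$. Let $\Pi\subset V'^{1,0}$ be the span of the images of $\al$ and $x$ under all $G$-morphisms to $V'$. Let
\[
u:T_{\al,x}\to V'^{1,0}/\Pi
\]
be the corresponding component of $w$.
\end{say}

\begin{lemma}\label{dich}
(a) The map $u$ vanishes on $T_{V_1}\cap T_{V_2}\cap T_{V'}$.

(b) If $u\neq0$, then $\ker u\subset T_{V_1}\cap T_{V_2}$.
\end{lemma}

\begin{proof}
Let $N$ be the group of a section, and let $Q$ be the projection of $\liu_N(\al\wedge x)$ to $V'$. It is stable under the stabiliser of $(\al,x)$ in $G$. As $V'$ is a standard representation, such a subspace either lies in $\Pi$, or contains the annihilator of the covectors on $V'$ that $\al$ and $x$ define. The number of independent such covectors is less than $\dim V'^{0,1}$, by Proposition \ref{class} and \ref{pairs}. Hence
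\begin{equation}\label{Q}
Q\subset V'^{1,0}\ \Longrightarrow\ Q\subset\Pi .
\end{equation}

(a) Let $s$ consist of the Hodge filtrations of $V_1,V_2,V'$, the pair $(\al,x)$, and $I(\al,x)$ modulo $V'^{1,0}$ and the summands other than $V'$. By \eqref{dI} the last entry is stationary whenever the others are. So Lemma \ref{AS} gives $Q\subset V'^{1,0}$. Now use \eqref{Q} and \eqref{inu}.

(b) Let $s$ consist of $(\al,x)$ and of $I(\al,x)$ modulo $\Pi$ and the summands other than $V'$. Then $\ker ds=\ker u$. By Lemma \ref{AS} the image of $Q$ in $V'/\Pi$ lies in that of $u$. So $Q\subset\Pi$ by \eqref{Q}. Since $u\neq0$, by \eqref{inu} some element of $\liu$ sends $\al\wedge x$ to a vector whose component in $V'$ is not in $\Pi$. As $N$ acts trivially on $\liu/\liu_N$, we can take this element $N$-invariant.

Suppose that $N$ acts non-trivially on $V_1$ or $V_2$. Our classical groups have no invariants in a product of three standard representations or their duals. So an invariant map $V_1\otimes V_2\to V'$ either contracts $V_1$ with $V_2$, and then kills $\al\otimes x$, or is built from a morphism $V_i\to V'$, and then sends $\al\otimes x$ to $\Pi$. This is a contradiction. So $N$ acts trivially on $V_1$ and $V_2$, and we conclude by \ref{mixed}.
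\end{proof}

\begin{prop}\label{two}
There are at most two summands, and no two are isomorphic.
\end{prop}

\begin{proof}
Suppose $V_1\cong V_2$ are distinct summands, and set $d:=\dim V_1^{0,1}$. Take a pair of the second kind, so that $T_{\al,x}=T_\al$ has codimension at most $d$. There are two summands $V_1',V_2'$ dual to $V_1$, with components $u_1,u_2$. By Lemma \ref{dich}, after exchanging them if necessary, $u_2$ vanishes on $\ker u_1$. So $w(T_\al)$ meets $V_2'^{1,0}$ in at most a line. By Lemma \ref{inj} we get $\dim T_\al\leq g-d+1$, so $n\leq g+1$.

Now suppose that there are at least three summands. The numbers $d_i:=\dim V_i^{0,1}$ add up to $g$. Let $d_1\leq d_2$ be the two smallest. Take a general pair in $V_1^{1,0}\times V_2^{1,0}$, so that $T_{\al,x}$ has codimension at most $d_1+d_2$. Let $u_1,u_2$ be the components in $\bar V_1,\bar V_2$. If both vanish, Lemma \ref{inj} gives $n\leq g$. So one of them is non-zero. Let $V$ be the real subvariation generated by $V_1$ and $V_2$. Lemma \ref{dich}(b) gives $r(V)\leq d_1+2d_2$. By Corollary \ref{cor}, $V$ cannot contain a third summand. Thus $V=V_1\oplus V_2\neq\HH$, the spaces $\Pi$ are non-zero, and
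\[
r(V)\leq d_1+2d_2-1<g .
\]
In particular $T_V\neq0$.

One of $V_1^{1,0},V_2^{1,0}$ has dimension $d_2\geq3$. Let $x$ be general in it, let $\al=\al_1+\al_2$ be general in $V^{1,0}$, and let $\xi\in T_V$. By Lemma \ref{dich}(a) the component of $w(\xi;\al,x)$ in $V$ lies in $\langle\al_1,\al_2,x\rangle$. So $(c_\xi+t)x\in(V^\perp)^{1,0}+\C\al_1$ for a unique $t$. Lemma \ref{blow} gives $\dim T_V+d_2\leq g-d_1-d_2+2$. Hence $n\leq g+1$, a contradiction.
\end{proof}

\begin{prop}\label{SU}
Let $\HH=V\oplus\bar V$, with $a:=\dim V^{1,0}\geq b:=\dim V^{0,1}$. Then $n\leq\min(3b,\,g+a-2)$.
\end{prop}

\begin{proof}
Set $A:=V^{1,0}$ and $B:=\bar V^{1,0}$. Here $T_V=0$ and $\xi(A,A)=\xi(B,B)=0$. For $\al,x\in A$ the space $T_{\al,x}$ has codimension at most $2b<n$. By Corollary \ref{cor}(b) the component of $w$ in $B$ is non-zero. By Lemma \ref{dich} it is injective, so $n\leq3b$.

For $(\al,\beta)\in A\times B$ the codimension of $T_{\al,\beta}$ is at most $g-1$. One of the components of $w$ in $A/\C\al$ and $B/\C\beta$ is non-zero, hence injective. So $n\leq g+a-2$.
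\end{proof}

\section{Two symplectic factors}\label{sec:two}

We keep the assumptions of Section \ref{sec:red}. This section is devoted to the following result.

\begin{prop}\label{key}
The group $G$ is not $\Sp(V)\times\Sp(W)$ for a non-trivial real splitting $\HH=V\oplus W$.
\end{prop}

Assume that it is. Set $A:=V^{1,0}$, $B:=W^{1,0}$ and $r:=r(V)$, with $a:=\dim A\leq b:=\dim B$. Then $a\geq3$, $b\geq4$ and $r(W)\geq b+2$, and both $A$ and $B$ are birational. From now on a \emph{pair} $(\al,x)$ has $\al\in A$, and $x\in A$ or $x\in B$. We write $A_\al:=A/\C\al$.

\begin{lemma}\label{u}
The module $\liu$ contains $\Lambda^3_0V$ and $\Lambda^2_0V\otimes W$. Moreover $r\geq2a$.
\end{lemma}

\begin{proof}
Let $\al,x\in A$ be general, so that $T_{\al,x}$ has codimension at most $2a-1$. By Corollary \ref{cor}(b) the component of $w$ in $B$ is non-zero. If the component in $A/\langle\al,x\rangle$ vanished, Lemma \ref{blow} with $L=B$ would give $\dim T_{\al,x}\leq b-a+2$, so $n\leq g+1$. The first claim now follows from \eqref{inu}. The second component does vanish on $T_V$, by Lemma \ref{dich}(a). So $\dim T_V\leq b-a+2$ in the same way.
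\end{proof}

Fix a general point $p\in C$, and a rational function $z$ on $\CC$ that is a coordinate on $C$ at $p$. Write $y=y_z\,dz$ on the fibres, $y(p):=y_z(p)$ and $y'(p):=\partial_zy_z(p)$. If $y\in H(-2p)$, then $dy_z$ descends to a linear form $\nu(y)$ on $T_y$. For $y=\al$, its value at $\xi$ is the derivative of $c_\xi$ at $p$.

\begin{lemma}\label{trans}
\begin{enumerate}
\item[(a)] We have $T\al=A^*$ for every non-zero $\al\in A$, and $T\beta=B^*$ for $\beta\in B$ outside codimension $3$.
\item[(b)] We have $T_\al\beta=B^*$ outside codimension $3$ in $A\times B$. For independent $\al,x\in A$ we have $T_\al x=A_\al^*$ outside codimension $r-2a+2$.
\item[(c)] For $\al\in A(-p)$ outside codimension $2$, no zero $q\neq p$ of $\al$ satisfies $c_\xi(q)=c_\xi(p)$ for all $\xi\in T_\al$.
\item[(d)] For non-zero $y$ in $A(-2p)$ or in $B(-2p)$ we have $\nu(y)\neq0$ outside codimension $2$.
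\end{enumerate}
\end{lemma}

\begin{proof}
In each case let $Y$ be a component of the bad locus dominating $Z$, of codimension $e$. Let $s$ be the section given by the form or the pair, and let $N$ be its group. The group $\Sp(V)$ is transitive on non-zero vectors and on independent isotropic pairs. So, if $s$ takes values in one of these spaces and is not a submersion, Lemma \ref{AS} shows that $N$ acts trivially on $V$. Then the fibres of $s$ have dimension at most $\dim T_V=n-r$. The same holds for $W$.

(a) We get $n+a-e-(2a-1)\leq n-r$, so $e\geq r-a+1>a$. Likewise $e\geq r(W)-b+1\geq3$ for $B$.

(b) In the second case $n+2a-e-(4a-2)\leq n-r$. In the first case we may assume $\al,\beta\neq0$. If $N$ acts non-trivially on one of $V,W$, then by Lemma \ref{AS} the form in the other one is exceptional in (a), so $e\geq3$. Otherwise the fibres of $s$ are points, so $n+g-e\leq2g-1$ and $e\geq n-g+1\geq3$.

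(c) Here $Y$ parametrises $(\al,p,q)$. If $e\leq1$, then $\dim Y\geq n+a-1$. The fibres of $s$ then have dimension at least $n-a-1>n-r$, so $N$ acts on $V$ as $\Sp(V)$. Along these fibres $\int_p^q\al$ is constant, since its derivative is $c_\xi(q)-c_\xi(p)$. Apply Lemma \ref{AS} to $\al$ as a section of $H^1(C,\{p,q\})$. The unipotent radical of its group, a subspace of $\HH^*$, kills $\al$ and hence $V$. By normality the same is true for the monodromy group of $Y$. By \ref{mixed} the integrals $\int_p^qx$, $x\in A$, are constant on the fibres of $Y\to Z$. Since $p$ moves in these fibres, $A$ is not birational, a contradiction.

(d) We treat $B$, the case of $A$ being the same. Here $Y$ parametrises $(y,p)$. In the tangent space to the bundle with fibre $B$, the image of the tangent space to $Y$ lies in the hyperplane where $y_z(p)$ is stationary. Since $\nu(y)=0$, this hyperplane contains the kernel of the differential of the periods. So $s$ is not a submersion, and $n+b-1-e-(2b-1)\leq n-r(W)$. Thus $e\geq2$.
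\end{proof}

The borderline case $r=2a$ needs one more fact. For $\xi\in T_V$ and $\al,x\in A$, the component of $w(\xi;\al,x)$ in $A$ is alternating and lies in $\langle\al,x\rangle$. So it equals $t_\xi(\al)x-t_\xi(x)\al$ with $t_\xi\in A^*$. Set $c^0_\xi:=c_\xi-t_\xi(\al)$. Then $c^0_\xi A_\al\subset B$.

\begin{lemma}\label{border}
If $r=2a$, then for $\al\in A(-p)$ outside codimension $2$ there is $\xi_0\in T_V$ with $c^0_{\xi_0}(p)\neq0$.
\end{lemma}

\begin{proof}
We have $\dim T_V\geq b-a+2\geq2$. If the claim fails, the bilinear form $(\xi,\al)\mapsto c^0_\xi(p)$ on $T_V\times A(-p)$ has rank at most one. Then the value at $p$ of the $B$-component of $w$ is a decomposable element of $T_V^*\otimes\Lambda^2A^*$. As $p$ is general, $B$ contains a product of two linear series. The first has dimension $\dim T_V$ by Lemma \ref{inj}. The second has dimension at least $a-1$, since a general $c^0_\xi$ has no zero on $M$. By \ref{hopf} the product is $B$, and $B$ is composed with a pencil. This contradicts Lemma \ref{bir}.
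\end{proof}

For $\al\in A(-p)$ set $S:=T_\al$, and let $m_\xi$ be multiplication by $c_\xi-c_\xi(p)$ on $R$. If $\al'(p)\neq0$ and $\xi y=0$, then $m_\xi y$ lies in $H(-p)/\C\al$, which we identify with $H(-2p)$.

\begin{lemma}\label{ext}
Let $\al\in A(-p)$ be general, $\phi\in S^*\otimes H_\al^*$ and $k\in\Lambda^2S^*$. Assume that
\begin{equation}\label{hyp}
\phi_\xi(m_{\xi'}x)-\phi_{\xi'}(m_\xi x)=k(\xi,\xi')\,x(p)
\end{equation}
for $x$ general in $A$ or in $B$, and for $\xi,\xi'\in T_{\al,x}$. Then $k=0$, and $\phi$ determines $v\in H(-2p)^*$ and $\ell\in S^*$ such that
\[
\phi_\xi(y)=v(m_\xi y)+\ell(\xi)\,y(p)\qquad\text{whenever }\xi y=0 .
\]
Adding $\xi(y,y_0)$ to $\phi_\xi(y)$ does not change $v$. If $\phi$ depends regularly on $\al$ near the general point of a divisor of $A(-p)$, then so does $v$.
\end{lemma}

\begin{proof}
The $m_\xi$ commute, so $\delta\psi:=\psi\wedge m$ is a differential on $\Lambda^\bullet S^*\otimes R^*$. Identify the annihilator of $H_\al$ in $R^*$ with $H_\al$. For $\psi\in\Lambda^iS^*\otimes H_\al$ and $y\in H_\al$ we then have $\delta\psi(y)=\psi\wedge\xi y$.

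We will apply Lemma \ref{depth}(a) to $L=L'=B$ and to $L=L'=A_\al$. By Lemma \ref{trans}(b) we have $d\geq3$ in both cases, except that $d\geq2$ for $A_\al$ when $r=2a$. (Note that $r>2a$ forces $a\geq4$.) At the general point of a divisor these bounds drop by at most one. When $r=2a$ we take $\xi_0$ as in Lemma \ref{border}, and we set $\gamma:=c^0_{\xi_0}(p)\neq0$ and $m_0:=m_{\xi_0}=c^0_{\xi_0}-\gamma$. We denote contraction with $\xi_0$ by $\iota$. A cocycle $\psi$ satisfies
\begin{equation}\label{htpy}
\psi\circ m_0=\pm\delta(\iota\psi).
\end{equation}

\emph{Uniqueness.} We claim that a cocycle $\psi\in\Lambda^iS^*\otimes H_\al$ is zero if $i\leq2$ and $\al$ is general, and also if $i=1$ and $\al$ is general in a divisor. We have $\psi\wedge\xi y=0$, so Lemma \ref{depth}(a) applies, except to the component in $A_\al$ when $r=2a$. In that case $\iota\psi\wedge\xi x=0$ for $x\in A$, so $\iota\psi=0$. By \eqref{htpy} we get $c^0_{\xi_0}\psi=\gamma\psi$. The left side has values in $B$ and the right side in $A_\al$, so $\psi=0$.

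\emph{Existence.} Extend $\phi$ to $R$, and set $\eps:=\delta\phi-k\otimes\mathrm{ev}_p$. This is a cocycle, and $\eps(x)$ vanishes on $S_x$ by \eqref{hyp}. We may change the extension by $S^*\otimes H_\al$. By Lemma \ref{depth}(a) we can arrange $\eps|_B=0$, and also $\eps|_{A_\al}=0$ if $r>2a$.

Let $r=2a$. For $x\in A$ we have $\xi_0\in S_x$, so $\iota\eps(x)$ vanishes on $S_x$. By the case $i=1$ of the lemma, a change by $S^*\otimes A_\al$ gives $\iota\eps|_{H_\al}=0$. Then \eqref{htpy} reads $\gamma\,\eps(x)=\pm\iota\eps\wedge\xi x$ for $x\in A$. So one more change gives $\eps|_{H_\al}=0$.

In all cases $\eps=0$ by the claim. Evaluating on an element of $R$ supported at $p$ we get $k=0$. So $\phi$ extends to a cocycle, and the extension is unique. By Lemma \ref{trans}(c) some $m_{\xi_1}$ is invertible on the subspace $R'\subset R$ of elements vanishing at $p$. Set $v:=\phi_{\xi_1}m_{\xi_1}^{-1}$ on $R'$. Then $\phi_\xi=v\,m_\xi+\ell(\xi)\,\mathrm{ev}_p$, and we restrict $v$ to $H(-2p)$. Adding $\xi(y,y_0)$ to $\phi$ adds $\langle\cdot,y_0\rangle$ to $v$, which vanishes on $H$.

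\emph{Regularity.} The extended cocycle has no pole along the divisor, since its leading coefficient would contradict the claim. By Lemma \ref{trans}(c), $v$ is regular on the part of $R$ supported away from $p$. Only the divisor $A(-2p)$ remains. Let $z(p)=0$. Near this divisor $R$ has a factor $\C[z]/(z^2-\tau z)$, where $\tau$ is a local equation of the divisor. On this factor $m_\xi=\mu(\xi)z$, and $\mu=\nu(\al)\neq0$ for $\tau=0$. Since $\phi_\xi(z)=\tau\mu(\xi)v(z)$, the function $\tau v(z)$ is regular. An element of $H(-2p)$ restricts to a regular multiple of $z^2=\tau z$. So $v$ is regular on $H(-2p)$.
\end{proof}

\begin{say}\label{X}
Choose an isotropic complement of $H_\al$ in $R$. For $\xi\in T_\al$ let $X_\xi\in\End H_\al$ be multiplication by $c_\xi$ followed by the projection. Then
\begin{equation}\label{K}
\xi(y,X_{\xi'}y')+\xi'(y',X_\xi y)=\langle c_\xi y,c_{\xi'}y'\rangle\quad\text{is symmetric in }\xi,\xi'.
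\end{equation}
Let $\dot X$ be the off-diagonal part of $X$ with respect to $H_\al=A_\al\oplus B$. Since $\xi(A,B)=0$, the symmetry \eqref{K} holds for $\dot X$ too.

Let $(\al,x)$ be a general pair and $\xi,\xi'\in T_{\al,x}$. Write $w_\xi:=w(\xi;\al,x)$. Let $\dot w_\xi$ be its component in $B$ if $x\in A$, and in $A$ if $x\in B$. Modulo $\al$ we have $w_\xi=X_\xi x$ and $\dot w_\xi=\dot X_\xi x$. Taking $y=x$ in \eqref{K} we get
\begin{equation}\label{K1}
\xi w_{\xi'}=\xi'w_\xi,\qquad\xi\dot w_{\xi'}=\xi'\dot w_\xi .
\end{equation}
We claim that
\begin{equation}\label{comm}
[X_\xi+t\dot X_\xi,\ X_{\xi'}+t\dot X_{\xi'}]\,x=0\qquad\text{for all }t.
\end{equation}
For $t=0$ this is $c_\xi c_{\xi'}x=c_{\xi'}c_\xi x$. The off-diagonal part of the commutator is only multiplied by $1+t$. So it suffices to show that $[\dot X_\xi,\dot X_{\xi'}]x=0$. For any $\xi''\in T_\al$, \eqref{K} gives
\[
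\xi''(x,\dot X_\xi\dot w_{\xi'})=\xi''(\dot w_{\xi'},\dot w_\xi)-\xi(\dot w_{\xi'},\dot X_{\xi''}x).
\]
By \eqref{K1} the right side is symmetric in $\xi,\xi'$. So $[\dot X_\xi,\dot X_{\xi'}]x$ is annihilated by $T_\al x$. It lies in the summand containing $x$, whose dual is $T_\al x$. This proves \eqref{comm}.
\end{say}

\begin{proof}[Proof of Proposition \ref{key}]
On the leaf of a general pair we regard $w$ and $\dot w$ as $H$-valued 1-forms. They are closed by \eqref{dI}. We regard $\Theta$ as an $H^*$-valued 1-form, and we contract $H$ with $H^*$ in wedge products.

\medskip\noindent
\emph{Step 1: there is a rational $H^*$-valued $1$-form $\theta$ on $\CC$ such that, over the leaf of a general pair, the form
\[
\Omega:=\Theta(\al)\wedge\theta(x)+\theta(\al)\wedge\Theta(x)-w\wedge\theta-\dot w\wedge\Theta
\]
has zero contraction with $\partial_z$.}

These are linear equations on $\theta$ with algebraic coefficients, so it is enough to solve them at $p$. Let $\al\in A(-p)$ and $\phi_\xi(y):=(\dot X_\xi y)(p)$. By \eqref{K1} the element $c_\xi\dot w_{\xi'}-c_{\xi'}\dot w_\xi$ lies in $H_\al$, so it equals $X_\xi\dot w_{\xi'}-X_{\xi'}\dot w_\xi$. Hence the left side of \eqref{hyp} is the value at $p$ of the coefficient of $t$ in \eqref{comm}, and \eqref{hyp} holds with $k=0$. A change of the complement in \ref{X} adds a term $\xi(y,y_0)$ to $\phi$. So the functional $v$ of Lemma \ref{ext} is regular in codimension one on $A(-p)$. It is homogeneous of degree 0 in $\al$, hence constant. Extend it to $H$.

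Fix a linear lift $\xi\mapsto\tx$ at $p$ and set $\sigma_\xi(y):=\Theta(y)(\tx)$. For any pair and $\xi\in T_{\al,x}$ set
\[
w^\flat_\xi:=w_\xi-\sigma_\xi(\al)x+\sigma_\xi(x)\al\in H(-p),\qquad e(\xi;\al,x):=\dot w_\xi(p)-v(w^\flat_\xi).
\]
If $\al(p)=0$, then $w_\xi^\flat$ represents $m_\xi x$, and its derivative at $p$ is $d\al_z(\tx)\,x(p)$. So $e=\ell_\al(\xi)\,x(p)$ for some $\ell_\al\in T_\al^*$ independent of $x$. This $\ell_\al$ has no pole along a divisor of $A(-p)$, because the leading coefficient would vanish on the general $T_{\al,\beta}$. It has degree 1 in $\al$. By Lemma \ref{depth}(b) it is induced by a linear map $\dot\sigma:A(-p)\to T^*$, which we extend to $A$. We claim that, for a suitable extension of $\dot\sigma$ to $B$,
\begin{equation}\label{e}
e(\xi;\al,x)=\dot\sigma_\xi(\al)\,x(p)-\dot\sigma_\xi(x)\,\al(p).
\end{equation}
For $x\in A$ both sides are alternating, and every pencil has a member vanishing at $p$, so \eqref{e} holds. For $x=\beta\in B$ the section $\dot\sigma(\al)\beta(p)-e$ of $T_{\al,\beta}^*$ is divisible by $\al(p)$. The quotient has bidegree $(0,1)$. By Lemmas \ref{trans}(b) and \ref{depth}(b) it is induced by a linear map $\dot\sigma:B\to T^*$. Now set $\theta(y)(\partial_z):=-v(y)$ and $\theta(y)(\tx):=\dot\sigma_\xi(y)$. Then \eqref{e} says that $\Omega(\tx,\partial_z)=0$.

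Over the leaf we have $w_z=x_z\Theta(\al)-\al_z\Theta(x)$. So $\Omega$ is unchanged by
\begin{equation}\label{gauge}
\theta(y)\mapsto\theta(y)+y_z\,\vartheta,
\end{equation}
where $\vartheta$ is any rational 1-form on $\CC$.

\medskip\noindent
\emph{Step 2: $\Omega$ is pulled back from the leaf.}

Let $\al\in A$ be general. The space $H$ and the multivalued forms $w(\xi;\al,y)$, for $\xi\in T_\al$ and $y\in H$, span a space that surjects onto $R$. An element of the kernel is $f\al$, where $df\in H$ has no periods over the Lagrangian fixed in \ref{adj}. So the kernel is $\C\al$. Lifting the complement chosen in \ref{X}, we lift $X_\xi$ and $\dot X_\xi$ to endomorphisms of $H$, in such a way that $X_\xi x=w_\xi$ and $\dot X_\xi x=\dot w_\xi$ for $\xi\in T_{\al,x}$.

Work over $\C[\eps]/(\eps^2)$. Set $\Theta^\eps:=\Theta+\eps\theta$, $X^\eps:=X+\eps\dot X$ and $w^\eps:=w+\eps\dot w$. Set $P(y):=\Theta^\eps(y)(\partial_z)$ and $\Sigma_\xi(y):=\Theta^\eps(y)(\tx)$. By Step 1 and Lemma \ref{depth}(a) there is $\psi\in H[\eps]$ such that
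\[
P(X^\eps_\xi y)=\Sigma_\xi(\al)P(y)-\Sigma_\xi(y)P(\al)+\xi(y,\psi)
\]
for all $\xi\in T_\al$ and $y\in H$. Let $\xi,\xi'\in T_{\al,x}$. Take $y=w^\eps_{\xi'}$ and skew-symmetrise. The last term cancels by \eqref{K1}. Using the same formula for $y=x$ we find
\[
P\bigl([X^\eps_\xi,X^\eps_{\xi'}]x\bigr)=-P(\al)\cdot\bigl(\Theta^\eps(\al)\wedge\Theta^\eps(x)-w^\eps\wedge\Theta^\eps\bigr)(\tx,\tx').
\]
By \eqref{comm} the vector $[X^\eps_\xi,X^\eps_{\xi'}]x$ is a multiple of $\al$, and it does not depend on $p$. Taking the coefficient of $\eps$, we see that $\Omega(\tx,\tx')$ does not depend on $p$.

\medskip\noindent
\emph{Step 3: set $\kappa:=d\theta$. After a change \eqref{gauge} there is a rational $2$-form $\kappa_0$ such that $\kappa(y)=y_z\kappa_0$ on $\tT_y$, for $y$ general in $A$ or in $B$.}

Let $\la\in T^*\otimes H^*$ be the contraction of $\kappa$ with $\partial_z$. By Step 2 the contraction of $d\Omega$ with $\partial_z$ vanishes. Thus on $\tT_{\al,x}$
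\begin{equation}\label{bianchi}
x(p)\kappa(\al)-\al(p)\kappa(x)+\Theta(\al)\wedge\la(x)+\la(\al)\wedge\Theta(x)-w\wedge\la=0 .
\end{equation}
Let $\al\in A(-p)$ be general, and now lift $T_\al$ to the kernel of $d\al_z$. With these lifts $w^\flat_\xi\in H(-2p)$, and \eqref{bianchi} becomes
\[
\la_\xi(w^\flat_{\xi'})-\la_{\xi'}(w^\flat_\xi)=-\kappa(\al)(\tx,\tx')\,x(p).
\]
This is \eqref{hyp} for $\phi_\xi(y):=\la_\xi\bigl(y-y'(p)\al/\al'(p)\bigr)$. Lemma \ref{ext} gives $k=0$, that is,
\begin{equation}\label{kz}
\kappa(\al)\wedge d\al_z=0\quad\text{on }\tT_\al .
\end{equation}
By continuity this holds for all non-zero $\al\in A(-p)$.

For $\al\in A(-2p)$ it gives $\la(\al)\wedge\nu(\al)=0$ on $T_\al$. By Lemma \ref{trans}(d), $\la(\al)=f\nu(\al)$ with $f$ independent of $\al$. For $\al(p)=0$ the change \eqref{gauge} adds $\al'(p)\vartheta-\vartheta(\partial_z)\,d\al_z$ to $\la(\al)$. So we can make $f=0$. Then the section $\la(\al)$ of $T_\al^*$ on $A(-p)$ is divisible by $\al'(p)$. By Lemma \ref{depth}(b) the quotient is induced by an element of $T^*$, and a second change removes it. These changes are determined algebraically by $p$. Now $\la(\al)=0$ on $T_\al$ for $\al\in A(-p)$, and by \eqref{kz} also $\kappa(\al)=0$ on $\tT_\al$. By Lemma \ref{depth}(b) there is $\kappa_0$ with $\kappa(\al)=\al(p)\kappa_0$ on $\tT_\al$ for all $\al\in A$. Let $\ell_0\in T^*$ be its contraction with $\partial_z$.

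Now $\phi=\la$ is regular in $\al\in A(-p)$. The functional $v$ of Lemma \ref{ext} is then regular in codimension one and homogeneous of degree $-1$, so it is zero. Hence $\la(y)=y(p)\ell$ on $T_{\al,y}$, for some $\ell\in T_\al^*$ independent of $y$. Taking $y\in A$ and using Lemma \ref{depth}(a), we get $\ell=\ell_0|_{T_\al}$. Taking $y=\beta\in B$ general and letting $\al$ vary in $A(-p)$, the same lemma gives $\la(\beta)=\beta(p)\ell_0$ on $T_\beta$. So there is $y_0$ with $\la_\xi(y)=y(p)\ell_0(\xi)+\xi(y,y_0)$ for all $\xi$ and $y$.

Substitute this in \eqref{bianchi}. The last three terms cancel, by \eqref{K1} and the formula for $w_z$. We are left with $\kappa(\beta)=\beta(p)\kappa_0$ on $\tT_{\al,\beta}$ for general $\al\in A$. By Lemmas \ref{trans}(b) and \ref{depth}(a) this holds on $\tT_\beta$.

\medskip\noindent
\emph{Step 4: $\ell_0=0$.}

The form $\kappa(\beta)$ is closed, so $d\beta_z\wedge\kappa_0+\beta_z\,d\kappa_0=0$ on $\tT_\beta$. By continuity this holds whenever $T\beta=B^*$. For $\beta\in B(-2p)$ it gives $\nu(\beta)\wedge\ell_0=0$ on $T_\beta$. So $\ell_0|_{T_\beta}=f(\beta)\nu(\beta)$, where $f$ has degree $-1$. By Lemma \ref{trans}, $f$ is regular outside codimension 2 in $B(-2p)$. As $b-2\geq2$, we get $f=0$. Lemma \ref{depth}(a) gives $\ell_0=0$.

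\medskip\noindent
\emph{Step 5: the contradiction.}

Let $C^0\subset C$ be the complement of the poles of $\theta$. We may assume that the punctures are sections over $Z$. By Steps 3 and 4, a period $\pi(y)$ of $\theta(y)|_{C^0}$ is stationary along $T_y$, for $y$ general in $A$ or in $B$. By Lemma \ref{depth}(a) we have $d\pi(y)(\xi)=\xi(y,y_0)$ for a local function $y_0:Z\to H$. The 1-forms $\xi(y,y')$ are the differentials of the entries of the period matrix. So $dy_0\wedge\xi y=0$, and $y_0$ is constant by the same lemma.

Hence the periods of $\theta(y)$ are constant linear combinations of those of $y$. In other words $y\mapsto[\theta(y)]$ extends, uniquely, to a morphism of local systems $\Phi:\HH\to H^1(C^0,\C)$. As $\HH$ has no invariants, $\Phi$ has no residues. By Schur's lemma it is a scalar $s_V$ on $V$ and a scalar $s_W$ on $W$.

We can thus write $\theta(y)|_{C^0}=\Phi(y)+df(y)$, where $f(y)$ is a rational function on $\CC$ depending linearly on $y$. For $y$ in $A$ or $B$ let $s_y$ be the corresponding scalar. Over the leaf of $y$, the form $\theta(y)-s_y\Theta(y)-df(y)$ and its differential have zero contraction with $\partial_z$. So this form is pulled back from the leaf. Insert this in Step 1 and take cohomology classes on $C^0$. For $\xi\in T_{\al,x}$ we get
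\begin{equation}\label{final}
\dot w_\xi+\Phi(w_\xi)-(s_\al+s_x)w_\xi\equiv\nabla_\xi\chi\mod\langle\al,x\rangle,
\end{equation}
where $\chi:=[f(\al)x-f(x)\al]$ depends algebraically on the pair.

Let $N$ be the group of the section $(\al,x)$. If $x\in A$, then $T_{\al,x}\neq T_V$ because $r\geq2a$, so $N$ acts on $V$ as $\Sp(V)$. If $x\in B$, then $T_{\al,x}\neq0$, so $N$ acts non-trivially on $V$ or $W$. By Lemma \ref{u}, $\liu_N$ contains $\Lambda^2_0V\otimes W$ in both cases, and $\Lambda^3_0V$ in the first.

By \eqref{final} the residues of $\chi$ are constant along the leaves. By Lemma \ref{AS} they are $N$-invariant functions of the periods, so they do not change when one of $\al,x$ is rescaled. Being bilinear, they vanish. Thus $\chi\in\HH$.

Let $V'$ be $V$ or $W$. The component in $V'$ of the left side of \eqref{final} is a constant $k$ times that of $w_\xi$. Suppose $k\neq0$. Then, by \eqref{dI}, the class of $I(\al,x)-\chi/k$ modulo $\langle\al,x\rangle$ and $V'^\perp$ is constant along the leaves. By Lemma \ref{AS} the projection of $\liu_N(\al\wedge x)$ to $V'$ lies in $\langle\al,x\rangle$. By what we know of $\liu_N$, this is false in each of the following three cases. So in each of them $k=0$:
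\begin{align*}
x\in A,\ V'=V&:\qquad -s_V=0,\\
x\in A,\ V'=W&:\qquad 1+s_W-2s_V=0,\\
x\in B,\ V'=V&:\qquad 1-s_W=0 .
\end{align*}
These equations are incompatible.
\end{proof}

\section{Hodge loci and Fujita decomposition}\label{sec:hodge}

\begin{teo}\label{mono}
Let $g\geq7$ and let $Z\subset\Mg$ be irreducible, of dimension at least $g+2$, and contained in no Hurwitz locus. Then (a) or (b) of Theorem \ref{main2} holds.
\end{teo}

\begin{proof}
There are countably many Hurwitz loci, so the assumptions of Section \ref{sec:red} hold. By Propositions \ref{class}, \ref{two} and \ref{key}, either $G=\Sp_{2g}$, or $\HH=V\oplus\bar V$ and $G_\R=\SU(a,b)$.

In the first case, suppose that $j(Z)$ lies in a totally geodesic subvariety. A subgroup of finite index of the monodromy group preserves a totally geodesic submanifold of Siegel space lying over it. By Zariski density so does $\Sp_{2g}(\R)$. Hence the subvariety is $\Ag$.

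In the second case $\End_G H^1(C,\QQ)$ is an imaginary quadratic field. It consists of Hodge classes, so it is the endomorphism algebra of $JC$. The first bound on $\dim Z$ is Proposition \ref{SU}. For the second, use $3b$ if $a>b$ and $g+a-2$ if $a=b$.
\end{proof}

\begin{teo}\label{NL}
Let $g\geq7$ and let $Z\subset\Mg$ be irreducible of dimension at least $g+2$. If the very general Jacobian has Picard number at least $2$, then $Z$ lies in a Hurwitz locus.
\end{teo}

\begin{proof}
The N\'eron--Severi group of $JC$ is fixed by $G$. In both cases of Theorem \ref{mono} the space of $G$-invariants in $\Lambda^2\HH$ has dimension one.
\end{proof}

\begin{teo}\label{fuj}
Let $g\geq7$ and let $Z\subset\Mg$ be irreducible of dimension at least $g+2$. Assume that its very general point is a fibre of a non-isotrivial fibration over a curve, with non-zero flat summand in the Fujita decomposition. Then $Z$ lies in a Hurwitz locus.
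\end{teo}

\begin{proof}
Let $G'$ be the connected monodromy group of the fibration. Let $V\subset\HH$ be the sum of the isotypic components for $G'$ that have unitary monodromy. It is real, and its orthogonal complement is the sum of the other components. It is non-zero since it contains the flat summand. It is not $\HH$, since otherwise the monodromy would be finite and the fibration isotrivial.

The projector onto $V$ is therefore self-adjoint and not a scalar. It lies in the centre of $\End_{G'}H^1(C,\QQ)\otimes\R$, which is spanned by Hodge classes \cite[4.2.8]{Del}. So $JC$ has Picard number at least 2, and Theorem \ref{NL} applies.
\end{proof}

\begin{remark}\label{unitary}
The method of Section \ref{sec:two} does not exclude case (b) of Theorem \ref{main2}. The proof of \eqref{comm} uses that $T_\al x$ is dual to the summand containing $x$. In the unitary case it is dual to the other summand. The largest unitary families that we know are the cyclic covers of $\PP^1$ with $g-1$ moduli, such as the cyclic trigonal curves.
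\end{remark}

\section{Examples}\label{sec:ex}

In this section we show that $g+2$ cannot be replaced by $g+1$. Let $g\geq7$.

\begin{ex}
Let $(S,L)$ be a very general polarised abelian surface of type $(1,g-1)$. Then $L$ is very ample, and its smooth members are curves of genus $g$. A curve has only countably many maps generating an abelian surface, up to translation. So these curves fill a subvariety of $\Mg$ of dimension $3+\dim|L|=g+1$. A general pencil in $|L|$ is a non-isotrivial fibration whose flat summand contains $H^0(S,\Omega^1_S)$.

For $C$ very general, $JC$ is isogenous to $S\times P$ with $P$ simple \cite{CG2}. Suppose that $C$ covers a curve $C'$ of positive genus with degree at least 2. Since $\dim P=g-2>(g+1)/2$, the Jacobian of $C'$ is isogenous to $S$. Then the forms coming from $S$ are pulled back from $C'$. They have no common zero on $C$, so the cover is \'etale and $C$ has only 3 moduli, which is absurd. Hence this family lies in no Hurwitz locus, and the bound in Theorems \ref{main1}, \ref{main2} and \ref{main3} is sharp.
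\end{ex}

\begin{ex}
Let $g=2h-2$ be even. Take a cyclic \'etale cover of degree 5 of a hyperelliptic curve of genus $h$, and let $C$ be its quotient by a lift of the hyperelliptic involution. Then $C$ has genus $g$. Such dihedral constructions are studied in \cite{Ell}. Naranjo, Ortega, Pirola and Spelta \cite{NOPS} proved that these Jacobians have $2h-1=g+1$ moduli, and that the very general one is simple with endomorphism algebra $\QQ(\sqrt5)$. So for even $g\geq8$ the largest family of curves whose very general Jacobian is simple of Picard number at least 2 has dimension exactly $g+1$.
\end{ex}

\end{document}
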